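# Square and subcompactness without iterated forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brooke-Taylor and Friedman proved that $\square_\alpha$ fails if some $\kappa\le\alpha$ is $\alpha^+$-subcompact. They also proved that, under GCH, one can force $\square_\alpha$ at every other cardinal while preserving cofinalities and every instance of subcompactness. We give an elementary proof, using a product forcing and one lemma about functions in its extension. The same method strengthens their companion theorem on stationary reflection.

## 1. Introduction

All cardinals are infinite. A *$\square_\alpha$-sequence* assigns to each limit ordinal $\delta<\alpha^+$ a club $C_\delta\subseteq\delta$ of order type at most $\alpha$, so that $C_\gamma=C_\delta\cap\gamma$ whenever $\gamma<\delta$ is a limit point of $C_\delta$.

For cardinals $\kappa<\alpha$, we call $\kappa$ *$\alpha$-subcompact* if for every $A\subseteq H_\alpha$ there are cardinals $\bar\kappa<\bar\alpha<\kappa$ and an elementary embedding
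$$\pi:(H_{\bar\alpha},\in,\bar A)\to(H_\alpha,\in,A)$$
with critical point $\bar\kappa$ and $\pi(\bar\kappa)=\kappa$. We call $\pi$ a *witness for $A$*. Put
$$I=\{\alpha:\text{some }\kappa\le\alpha\text{ is }\alpha^+\text{-subcompact}\}.$$

Jensen showed that $\square_\kappa$ fails if $\kappa$ is $\kappa^+$-subcompact. Schimmerling and Zeman [7] proved the converse in extender models. The general result is the following [1, Theorems 8 and 9].

**Theorem 1 (Brooke-Taylor and Friedman).**

(a) *If $\alpha\in I$, then $\square_\alpha$ fails.*

(b) *Assume GCH. There is a class forcing $P$ preserving ZFC and cofinalities such that, for every generic $G$:*

- *$\square_\alpha$ holds in $V[G]$ for every $\alpha\notin I$;*
- *for all $\kappa<\alpha$, if $\kappa$ is $\alpha$-subcompact in $V$, then it is $\alpha$-subcompact in $V[G]$.*

*In particular, $I^{V[G]}=I$.*

The only earlier proof of (b) that I know is the original one, by a reverse Easton iteration. It relies on the factorization of such iterations, the strategic closure of their tails in intermediate models, and the preservation of GCH and cofinalities along them; see [2]. It then lifts witnesses by Silver's method, which uses the forcing relation over $H_\alpha$ with a name as a predicate.

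**What is new.** Our proof needs none of that machinery. We force with a product, whose conditions are ground-model sequences. One lemma says that every new function can be read off from a ground-model table. It yields the Power Set axiom, the preservation of cofinalities, and the preservation of subcompactness. The new witnesses are simply Skolem hulls of old ones. We never force over $H_\alpha$, so it does not matter that Replacement may fail there for singular $\alpha$.

Sections 2–4 contain the whole proof. The only forcing result they quote is the basic theorem on pretame class forcing. Section 5 applies the method to stationary reflection. There we preserve every instance of subcompactness, which [1] explicitly does not claim. We do not treat the weak-square results of [1].

**Borrowed ideas.** The factors of the product and the limit step of Lemma 1 are Jensen's. Reducing dense classes to a small factor is Easton's device [3]. The hull argument is familiar from proper forcing. The proof of (a), and the observation that the forcing is trivial on intervals above $\kappa$ and $\bar\kappa$, come from [1].

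## 2. Witnesses, and the proof of (a)

By coding, a witness can respect finitely many predicates and have finitely many prescribed elements in its range. We write $X=\operatorname{ran}\pi$. The usual critical-point arguments show that $\bar\kappa$ and $\kappa$ are inaccessible, that $\pi$ is the identity on $V_{\bar\kappa}$, and that $X\cap V_\kappa=V_{\bar\kappa}$. Also, $\pi$ is continuous at ordinals of cofinality $\omega$.

*Proof of (a).* Suppose that $\pi:H_{\bar\alpha^+}\to H_{\alpha^+}$ is a witness for a $\square_\alpha$-sequence. The set $X\cap\alpha^+$ is $\omega$-closed and has order type $\bar\alpha^+$. Let $\delta<\alpha^+$ be its supremum. Then $X$ contains $\bar\alpha^+$ many limit points $\gamma$ of $C_\delta$. On these points the map
$$\gamma\mapsto\operatorname{ot}(C_\gamma)=\operatorname{ot}(C_\delta\cap\gamma)$$
is injective. But its values lie in $X\cap\alpha$, which has size $\bar\alpha$. ∎

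From now on assume GCH in $V$. For cardinals $\gamma<\alpha$, the set $H_\gamma$ and all its subsets then belong to $H_\alpha$. This has two consequences.

**(M)** If $\kappa$ is $\alpha$-subcompact and $\kappa<\gamma<\alpha$, then $\kappa$ is $\gamma$-subcompact. Indeed, given $A\subseteq H_\gamma$, restrict a witness that has $\gamma$ and $A$ in its range. Hence every cardinal in $[\kappa,\alpha)$ is in $I$.

**(A)** If $\beta^+<\alpha$, then $H_\alpha$ evaluates the statement "$\beta\in I$" correctly, since it contains all the relevant predicates and embeddings.

## 3. The forcing

An *$\alpha$-approximation* is a sequence $\langle C_\gamma:\gamma\le\delta,\ \gamma\text{ limit}\rangle$ satisfying the requirements of $\square_\alpha$, where $\delta<\alpha^+$ is a limit ordinal. We call $\delta$ its *top*. It can always be lengthened by appending $C_{\delta+\omega}=\{\delta+n:n<\omega\}$.

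A condition in $P$ is a function $p$ such that:

- $\operatorname{dom}p$ is a set of cardinals outside $I$;
- $\operatorname{dom}p\cap\mu$ is bounded in $\mu$ for every inaccessible $\mu$;
- each $p(\alpha)$ is an $\alpha$-approximation.

A stronger condition may enlarge the domain and end-extend the coordinates.

For a cardinal $\lambda$, let $P_\lambda$ consist of the conditions with domain contained in $\lambda$, and $P^\lambda$ of those with domain disjoint from $\lambda$. Then $P\cong P_\lambda\times P^\lambda$, and $G_\lambda=G\cap P_\lambda$ is $P_\lambda$-generic over $V$.

Call $\lambda$ *good* if $|P_\lambda|\le\lambda$. Every regular $\lambda$ is good, because $P_\lambda\subseteq H_\lambda$. Sequences of classes below are uniformly definable in $V$.

**Lemma 1.** *For every cardinal $\lambda$, the intersection of $\lambda$ many dense open subclasses of $P^\lambda$ is dense.*

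*Proof.* Given $p_0$ and $\langle D_\xi:\xi<\lambda\rangle$, we build a descending sequence $\langle p_\xi:\xi\le\lambda\rangle$. To obtain $p_{\xi+1}$, lengthen every coordinate of $p_\xi$ and then extend into $D_\xi$. (Choosing among extensions of least rank confines all choices to a set.)

At a limit $\eta\le\lambda$, take the union of the earlier domains. This is a legal domain, since it misses $\lambda$ and is a union of at most $\lambda$ legal domains. For each $\alpha$ in it, let
$$c=\{\operatorname{top}p_\xi(\alpha):\xi<\eta,\ \alpha\in\operatorname{dom}p_\xi\}.$$
Let $p_\eta(\alpha)$ be the union of the earlier approximations, followed by $C_{\sup c}=c$.

The tops increase strictly and continuously, so $c$ is club in $\sup c$. Its order type is at most $\lambda\le\alpha$, so $\sup c<\alpha^+$. Any limit point $\gamma<\sup c$ of $c$ was the top at an earlier limit stage, where we put $C_\gamma=c\cap\gamma$. Thus $p_\eta$ is a condition. Finally, $p_\lambda$ lies in every $D_\xi$. ∎

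Say that $q\in P^\lambda$ *reduces* a dense open $D\subseteq P$ if $\{a\in P_\lambda:a\cup q\in D\}$ is dense in $P_\lambda$.

**(R)** *If $\lambda$ is good and $D_i\subseteq P$ is dense open for each $i<\lambda$, then densely many $q\in P^\lambda$ reduce every $D_i$.*

To see this, apply Lemma 1 to the $\lambda$ many dense open classes
$$\{q\in P^\lambda:\exists a\in P_\lambda\ (a\le b\text{ and }a\cup q\in D_i)\}\qquad(b\in P_\lambda,\ i<\lambda).$$

Recall that a class forcing is *pretame* if, for every set-indexed sequence of dense open classes $D_i$, there are densely many $p$ for which some sequence of sets $d_i\subseteq D_i$ has each $d_i$ predense below $p$. Pretame forcing satisfies the forcing theorem and preserves ZFC without Power Set, with Choice in the form of the well-ordering principle [4, Chapter 2]; see also [6].

By (R) with a large regular $\lambda$, our forcing is pretame: take $d_i=D_i\cap\{a\cup q:a\in P_\lambda\}$. Fix any generic $G$.

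**Lemma 2 (tables).** *Let $\lambda$ be good, let $d,e\in V$ with $|d|^V\le\lambda$, and let $f:d\to e$ be in $V[G]$. Then $V$ contains a partial function $T$ from $P_\lambda\times d$ to $e$ such that, for every $x\in d$:*

1. *$T(a,x)$ is defined for a dense set of $a\in P_\lambda$;*
2. *if $a\in G_\lambda$ and $T(a,x)$ is defined, then $T(a,x)=f(x)$.*

We call $T$ a *table* for $f$.

*Proof.* Take a name $\dot f$ for $f$ that is forced to be a function from $d$ to $e$. Let $D_x$ be the class of conditions deciding $\dot f(x)$. By (R), some $q\in G\cap P^\lambda$ reduces every $D_x$. Put $T(a,x)=y$ if $a\cup q\Vdash\dot f(x)=y$. ∎

**Power Set.** For regular $\lambda$, the characteristic function of each subset of $\lambda$ is decoded from $G_\lambda$ and a table. These tables form a set in $V$. By Replacement, $\mathcal P(\lambda)$ exists in $V[G]$. Hence $V[G]\models\mathrm{ZFC}$.

**Cofinalities.** If a cofinality changed, some $V$-regular $\mu$ would have cofinality $\lambda<\mu$ in $V[G]$. This $\lambda$ is regular in $V$, so a cofinal map $\lambda\to\mu$ has a table. In $V$, the range of that table is cofinal in $\mu$ and has size at most $\lambda$, which is impossible.

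**Squares.** Let $\alpha\notin I$. For each $\delta<\alpha^+$, densely many $q\in P^\alpha$ have $\operatorname{top}q(\alpha)\ge\delta$. This follows by induction on $\delta$, by lengthening at successors and by Lemma 1 at limits. As cardinals are preserved, coordinate $\alpha$ of $G$ gives a $\square_\alpha$-sequence.

## 4. Preservation of subcompactness

Let $\kappa$ be $\alpha$-subcompact in $V$. Write $H=H_\alpha^V$ and $H^*=H_\alpha^{V[G]}$. For every witness in $V$ we have $X\cap P_\kappa=P_{\bar\kappa}$, since $X\cap V_\kappa=V_{\bar\kappa}$.

**Lemma 3.** *For every $f:H\to H$ in $V[G]$, some witness in $V$ has range closed under $f$.*

*Proof.* By (M), $P_\alpha=P_\kappa$, so $\alpha$ is good. Since $|H|=\alpha$, the function $f$ has a table $T\subseteq H$. Take a witness for $T$ and $P_\kappa$, and let $x\in X$. By elementarity, $T(a,x)$ is defined for a dense set of $a\in P_{\bar\kappa}$. This set is in $V$, so it contains some $a\in G_{\bar\kappa}$. Then $f(x)=T(a,x)\in X$. ∎

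**Lemma 4.** *For every $A\subseteq H^*$ in $V[G]$, there is $f:H\to H$ in $V[G]$ such that every witness in $V$ with range closed under $f$ extends to a witness for $A$ in $V[G]$.*

*Proof.* Choose Skolem functions for $(H^*,\in,A,G_\kappa)$, with $G_\kappa$ as a constant, and list the Skolem terms as $t_n$. Let $f(\langle n,\vec x\rangle)=t_n(\vec x)$ whenever this is defined and belongs to $H$. Let $f$ take the value $\emptyset$ elsewhere.

Suppose that the range $X$ of a witness $\pi:H_{\bar\alpha}^V\to H$ in $V$ is closed under $f$. Then the Skolem hull $Y$ of $X$ satisfies $Y\cap H=X$. Let
$$\pi^*:(N,\in,\bar A)\to(H^*,\in,A)$$
be the inverse of the transitive collapse of $Y$. Since $H$ is transitive and $Y\cap H=X$, the collapse of $Y$ extends that of $X$. Consequently
$$\pi\subseteq\pi^*,\qquad H_{\bar\alpha}^V\subseteq N,\qquad N\cap\mathrm{Ord}=\bar\alpha.$$
Also $G_{\bar\kappa}\in N$, as it is the collapse of $G_\kappa$. It remains to show that $N=H_{\bar\alpha}^{V[G]}$.

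In $H^*$, and hence in $N$, every set belongs to a transitive set that is in bijection with an ordinal. Thus $N\subseteq H_{\bar\alpha}^{V[G]}$.

Conversely, every element of $H_{\bar\alpha}^{V[G]}$ belongs to a transitive set $t$ of some cardinality $\nu\in[\bar\kappa,\bar\alpha)$. Choose $E$ with $(t,\in)\cong(\nu,E)$. For each cardinal $\beta\in[\bar\kappa,\nu)$ we have $\pi(\beta)\in I$ by (M). Since $\beta^+<\bar\alpha$, elementarity and (A) give $\beta\in I$. Hence $P_\nu=P_{\bar\kappa}$, and $\nu$ is good.

The characteristic function of $E$ therefore has a table $T\in H_{\bar\alpha}^V\subseteq N$, and
$$E=\{w\in\nu\times\nu:\exists a\in G_{\bar\kappa}\ T(a,w)=1\}.$$
Like $H^*$, the model $N$ satisfies Separation and "every well-founded extensional relation has a transitive collapse". So $E\in N$, then $t\in N$, and thus $t\subseteq N$. ∎

Lemmas 3 and 4 show that $\kappa$ is $\alpha$-subcompact in $V[G]$. Hence $I\subseteq I^{V[G]}$. The reverse inclusion follows from (a) in $V[G]$, since square holds there outside $I$. This completes the proof of Theorem 1. ∎

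## 5. Two supplements

### 5.1 Stationary reflection

The principle $\mathrm{SR}(\beta^+,\omega)$ says that every stationary $S\subseteq\beta^+\cap\operatorname{Cof}(\omega)$ is stationary in some $\gamma<\beta^+$ of uncountable cofinality.

Following [1], $\kappa$ is *$(\beta^+,\omega)$-stationary subcompact* if, for every such $S$ and every $A\subseteq H_{\beta^+}$, some witness $\pi:H_{\bar\beta^+}\to H_{\beta^+}$ for $A$ and $S$ has $\pi^{-1}[S]$ stationary. Let $J\subseteq I$ be the class of $\beta$ for which such a $\kappa$ exists.

For $\beta\in J$, ZFC proves $\mathrm{SR}(\beta^+,\omega)$. Indeed, $S$ reflects at $\sup\pi[\bar\beta^+]$, because the preimage of a club in that ordinal is $\omega$-closed and unbounded.

**Theorem 2.** *Assume GCH. There is a class forcing with all the properties in Theorem 1(b) that also preserves every instance of stationary subcompactness and makes $\mathrm{SR}(\beta^+,\omega)$ fail for every $\beta\notin J$. In particular, $J^{V[G]}=J$.*

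Theorem 14 of [1] obtains this with only $I^{V[G]}=I$ in place of the preservation of every instance of subcompactness. Its proof uses an auxiliary club-shooting forcing and a minimal choice of embeddings. Neither is needed here, because we build the required generic object in the ground model. A related folklore argument appears in [5, §3.1].

*Proof.* Let $R_\beta$ consist of the functions $r:\delta+1\to2$, with top $\delta<\beta^+$, such that $r^{-1}\{1\}$ is contained in $\operatorname{Cof}(\omega)$ and is nonstationary in every $\gamma\le\delta$ of uncountable cofinality. Order it by end-extension. This standard poset adds a non-reflecting stationary subset of $\beta^+\cap\operatorname{Cof}(\omega)$ [2, §6].

Enlarge $P$ by allowing coordinates $p(\beta)\in R_\beta$ for $\beta\in I\setminus J$. At the limit stages of Lemma 1, give $\sup c$ the value $0$ on these coordinates. The limit points of $c$ witness non-reflection at $\sup c$. The rest of Section 3 is unchanged.

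The forcing $P$ is also countably closed. At each coordinate where a descending $\omega$-sequence does not stabilize, append the set of its tops or the value $0$, as appropriate.

*Subcompactness.* Let $\kappa$ be $\alpha$-subcompact. For $\beta^+<\alpha$, the structure $H_\alpha$ is correct about stationarity in $\beta^+$. So (A) holds for $J$, and the restriction argument of (M) gives $\beta\in J$ whenever $\kappa\le\beta$ and $\beta^+<\alpha$. Lemma 4 follows as before, with $J$ in place of $I$.

Lemma 3 also follows as before if $P_\alpha=P_\kappa$. The only other possibility is
$$\alpha=\beta^+,\qquad \beta\in I\setminus J,\qquad P_\alpha\cong P_\kappa\times R_\beta.$$
In this case write the table for $f$ as $T(a,r,x)$, and work in $V$.

Given $r_0\in R_\beta$, take a witness $\pi:H_{\bar\beta^+}\to H$ for $T$ and $P_\kappa$ with $r_0\in X$. For $b\in P_{\bar\kappa}$ and $x\in X$, elementarity shows that
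$$\{s\in R_{\bar\beta}:T(a,\pi(s),x)\text{ is defined for some }a\le b\text{ in }P_{\bar\kappa}\}$$
is dense. There are at most $\bar\beta^+$ such sets. Since $R_{\bar\beta}$ imposes no bound on order types, the construction of Lemma 1 gives a descending sequence $\langle s_\xi:\xi<\bar\beta^+\rangle$ that starts at $\pi^{-1}(r_0)$ and meets them all. Its union vanishes on the club $C$ of tops from limit stages.

Let $\delta=\sup\pi[\bar\beta^+]<\beta^+$. The function $\bigcup_\xi\pi(s_\xi)$ has domain $\delta$ and vanishes on $\bigcup_{\gamma<\bar\beta^+}\pi(C\cap\gamma)$, which is club in $\delta$. Appending $0$ therefore gives a condition $r\le r_0$.

As $r_0$ was arbitrary, coordinate $\beta$ of $G$ contains some $r$ obtained in this way. Take the associated $\pi$ and $s_\xi$, and let $x\in X$. For densely many $a\in P_{\bar\kappa}$, some $T(a,\pi(s_\xi),x)$ is defined. Choosing such an $a$ in $G$ gives $f(x)\in X$. This proves Lemma 3.

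*Stationary subcompactness.* Let $\kappa$ be $(\beta^+,\omega)$-stationary subcompact, so that $P_{\beta^+}=P_\kappa$. Let $S\subseteq\beta^+\cap\operatorname{Cof}(\omega)$ be stationary in $V[G]$. A table for its characteristic function expresses $S$ as a union of at most $\kappa$ ground-model sets. One of them, $S_0$, is stationary.

In Lemma 3, choose $\pi$ with $\pi^{-1}[S_0]$ stationary in $V$. It remains stationary, because countably closed forcing preserves stationary subsets of $\operatorname{Cof}(\omega)$. Lemma 4, applied to $A$ and $S$, now gives the required witness.

*Failure of reflection.* For $\beta\notin I$, use the standard fact that $\square_\beta$ refutes $\mathrm{SR}(\beta^+,\omega)$. For $\beta\in I\setminus J$, we have $P_{\beta^+}\cong P_\kappa\times R_\beta$ for some $\kappa\le\beta$. The non-reflecting stationary set added by $R_\beta$ survives $P_\kappa$, which has size at most $\beta$. By Lemma 2, the rest of $P$ adds no further subsets of $\beta^+$. ∎

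### 5.2 Larger cardinals

The iteration of [1] also preserves $\omega$-superstrong cardinals. So do both of our products, by the following adaptation of the argument in [1].

Let $j:V\to M$ have critical point $\kappa$, with $V_\lambda\subseteq M$ for $\lambda=\sup_n j^n(\kappa)$. As usual, we may assume that every element of $M$ is $j(F)(x)$ for some $x\in V_\lambda$ and some $F$ with domain $V_\lambda$. It is standard that $\kappa$ is $\alpha$-subcompact for all cardinals $\alpha\in(\kappa,\lambda)$. Thus $P_\lambda=P_\kappa$. Since $V_\lambda\subseteq M$, the map $j$ fixes this poset, as well as each of its elements.

Let $D\subseteq j(P)$ be a dense open class defined in $M$ from $j(F)(x)$. By (R), some $q\in G\cap P^\lambda$ reduces every dense open class defined in $V$ by the same formula from some $F(y)$, $y\in V_\lambda$. Then $j(q)$ reduces $D$. Hence $j(a\cup q)=a\cup j(q)\in D$ for some $a\in G_\kappa$.

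So $j[G]$ generates an $M$-generic filter $G'$, and $j$ lifts to an embedding $V[G]\to M[G']$. By Lemma 2, every bounded subset of $\lambda$ in $V[G]$ is decoded from $G_\kappa$ and a table in $V_\lambda$. Hence $\lambda$ is still a limit of inaccessibles and $V_\lambda^{V[G]}\subseteq M[G']$. Thus $\kappa$ remains $\omega$-superstrong.
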